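\documentclass[preprint]{imsart}
\RequirePackage{amsthm, amsmath, amssymb}
\RequirePackage[numbers]{natbib}
\usepackage{bm, bbm}

\startlocaldefs
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\EE}[1]{\mathbb E\left[#1\right]}
\newcommand{\PP}[1]{\mathbb P\left[#1\right]}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\MS}{\mathrm{MS}}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{Adaptive false discovery rate control under positive dependency, with sharp bounds for the procedures of Benjamini, Krieger, and Yekutieli}
\author{Claude}
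\date{Autonomous unpublished manuscript}
\runtitle{Adaptive FDR control under positive dependency}

\begin{abstract}
Adaptive multiple testing procedures gain power by estimating the number of true null hypotheses. The two-stage procedure of Benjamini, Krieger, and Yekutieli (2006) controls the false discovery rate (FDR) at level $q$ under independence, and simulations have suggested that it also does so under positive dependence. We settle this question by showing that its worst-case FDR under positive regression dependence (PRDS) is exactly $4q/\{3(1+q)\}$. Thus the procedure is valid under PRDS if and only if $q\geq 1/3$. At the usual levels three hypotheses suffice for a violation, and at small levels a violation occurs for one-sided normal tests with any common correlation in $(0,1)$. Running the two stages with $3q/4$ in place of $q/(1+q)$ restores control, and the factor $3/4$ cannot be increased. For the multiple-stage step-down version of the procedure, the worst-case FDR is exactly $4q/(1+\sqrt q)^2$. The main tool is an extension of the dependency control condition to mixtures of thresholds which are monotone only in a convex order.
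\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec-intro}
When a large family of hypotheses is tested, a substantial part of them may be false. This happens, for example, when gene expression is compared between different tissues, or when the hypotheses have passed an earlier screening. The procedure of Benjamini and Hochberg (BH, \cite{BH95}) is conservative in such problems: at level $q$, its false discovery rate (FDR) is at most $\pi_0q$, where $\pi_0$ is the proportion of true null hypotheses. Adaptive procedures recover part of this loss by estimating $\pi_0$ (see, e.g., \cite{STS04}, \cite{BKY06}, \cite{BR09}). A widely used one is the two-stage procedure of Benjamini, Krieger, and Yekutieli (BKY, \cite{BKY06}), which runs BH once to estimate $\pi_0$ and a second time to make the discoveries.

The FDR control of the BKY procedure was proved under independence. The guarantee for BH also holds under the following form of positive dependence, which covers one-sided tests based on normal statistics with non-negative correlations.
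\begin{definition}[PRDS, \cite{BY01}]\label{def-prds}
A vector of $p$-values $\bm p$ is PRDS on the index set $M_0$ if $t\mapsto\PP{\bm p\in D\mid p_i=t}$ is non-decreasing whenever $i\in M_0$ and $D$ is a non-decreasing set.
\end{definition}
It is natural to ask whether the two-stage procedure inherits this robustness. In simulations with equicorrelated normal statistics its FDR stayed below $q$, while the FDR of the procedure of \cite{STS04} was sometimes several times larger than $q$ (\cite{BKY06}, \cite{GBS09}). To our knowledge, its validity under PRDS has been neither proved nor disproved; see \cite{G26} for a recent account.

The existing results under PRDS concern other procedures. Blanchard and Roquain \cite{BR09} obtained valid two-stage procedures by splitting the error level and deflating the estimator of $1/\pi_0$. Their standard choice runs the stages at levels $q/4$ and $q/2$, and improves on BH only when the first stage rejects more than about $60\%$ of the hypotheses. He and Sarkar \cite{HS13} sharpened these procedures using known pairwise correlations. Uniform improvements of BH under PRDS were given by Solari and Goeman \cite{SG17} and, using e-closure, by Goeman \cite{G26}; see also \cite{R26}. The recent counterexamples of \cite{D26} and \cite{L26} concern BH itself, and therefore lie outside the PRDS class.

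In this paper we find the exact worst-case FDR of the BKY procedure under PRDS. It equals $4q/\{3(1+q)\}$, which exceeds $q$ for every $q<1/3$. We give violations with three hypotheses, and in the equicorrelated normal model. The upper bound holds for any number of hypotheses and any alternatives, so it yields the optimal recalibration of the procedure. We also treat the multiple-stage step-down procedure suggested in \cite{BKY06}. Gavrilov, Benjamini, and Sarkar \cite{GBS09} proved its validity under independence, and asked for a usable bound on its FDR under positive dependence. They obtained control for modified critical values, but for the original ones their bound tends to $\pi_0$ as the number of hypotheses grows. We show that the sharp bound is $4q/(1+\sqrt q)^2$.

Our approach follows an idea used by Bogomolov \cite{B21} for partial conjunction hypotheses, which builds on \cite{BR08} and \cite{RBWJ19}. There, the output of one multiple testing procedure is the input of another. The dependence of the intermediate output is never analyzed. Instead, the error is bounded pointwise by an average of terms $\ind(p_i\leq f(\bm p))/f(\bm p)$ with non-increasing auxiliary thresholds $f$, and each such term has expectation at most one. In \cite{B21}, an estimator of $\pi_0$ is allowed when the $p$-values it uses are independent. To treat an estimator based on dependent $p$-values without losing in the constant, we average over a continuum of thresholds, and require monotonicity only of the mixture, in a weaker sense.

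Section \ref{sec-proc} defines the two procedures, and Sections \ref{sec-TS} and \ref{sec-MS} give the results for them. Section \ref{sec-lemmas} states the two lemmas behind the main upper bound, and Section \ref{sec-disc} discusses the scope of the results. The proofs are collected in the Appendix.

\begin{remark}
We write $y_+=\max(y,0)$ and set $0/0=0$. Inequalities between vectors, and monotonicity of functions of vectors, are understood coordinate-wise.
\end{remark}

\section{Two adaptive procedures}\label{sec-proc}
\subsection{The two-stage step-up procedure}
Let $\bm p=(p_1,\ldots,p_m)$ be the $p$-values, with ordered values $p_{(1)}\leq\cdots\leq p_{(m)}$, and let $N(t)=\#\{i:p_i\leq t\}$. For $\alpha\in(0,1)$, the procedure $\TS(\alpha)$ has two steps.
\begin{enumerate}
\item Compute $R_1=\max\{0\leq k\leq m: N(\alpha k/m)\geq k\}$, the number of rejections of BH at level $\alpha$.
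\item If $R_1=m$, set $R_2=m$. Otherwise set
$$R_2=\max\{0\leq k\leq m: N(\alpha k/(m-R_1))\geq k\}.$$
Reject the hypotheses with the $R_2$ smallest $p$-values.
\end{enumerate}
The BKY procedure at level $q$ is $\TS(q/(1+q))$. Both $R_1$ and $R_2$ are non-increasing in $\bm p$. Moreover, $R_1\leq R_2$, and $R_2=0$ if $R_1=0$.

\subsection{The multiple-stage step-down procedure}
For $q\in(0,1)$, let
$$c_k=\frac{kq}{m+1-k(1-q)},\qquad k=0,\ldots,m.$$
The procedure $\MS(q)$ rejects the hypotheses with the $R$ smallest $p$-values, where $R$ is the largest $k\in\{0,\ldots,m\}$ such that $p_{(j)}\leq c_j$ for all $1\leq j\leq k$.

\section{The two-stage procedure under positive dependence}\label{sec-TS}
\subsection{Preliminaries}
Let $M_0$ be the index set of the true null hypotheses, $m_0=|M_0|$, and $m_1=m-m_0$. Let $V(t)=\#\{i\in M_0:p_i\leq t\}$. The false discovery proportion (FDP) is the proportion of true null hypotheses among those rejected, and $\FDR=\EE{\FDP}$.

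By a \emph{PRDS model} we mean a choice of $m$, $M_0$ and a distribution of $\bm p$, such that $\bm p$ is PRDS on $M_0$ and $\PP{p_i\leq t}\leq t$ for all $i\in M_0$ and $t\in[0,1]$. The following models turn out to be least favorable for both procedures.

\begin{definition}\label{def-block}
Let $s\in(0,1)$. In the two-block model with parameter $s$, the $p$-values of the false null hypotheses equal $0$. There is an event $F$ of probability $s$ such that the null $p$-values are i.i.d.\ uniform on $(0,s)$ given $F$, and i.i.d.\ uniform on $(s,1)$ given $F^c$.
\end{definition}

Each null $p$-value in this model is uniform on $(0,1)$. Given $p_i=t$, $i\in M_0$, the other null $p$-values are i.i.d.\ uniform on the block containing $t$, so this is a PRDS model. Concentrating the small $p$-values on one rare event is a familiar device in sharpness examples (e.g., \cite{H83}).

\subsection{Results for general PRDS models}
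\begin{thm}\label{thm-TS}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item In every PRDS model, $\TS(\alpha)$ satisfies $\FDR\leq 4\alpha/3$.
\item If $\alpha\leq 1/2$, the supremum of the FDR of $\TS(\alpha)$ over the two-block models with $m_0/m=2/3$ equals $4\alpha/3$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor}
Let $q\in(0,1)$.
\begin{enumerate}
\item The supremum over all PRDS models of the FDR of the BKY procedure at level $q$ is $4q/\{3(1+q)\}$. In particular, the procedure controls the FDR at level $q$ in all these models if and only if $q\geq1/3$.
\item The procedure $\TS(3q/4)$ controls the FDR at level $q$ in all PRDS models. No procedure $\TS(\alpha)$ with $3q/4<\alpha\leq1/2$ does.
\end{enumerate}
\end{corollary}

For $q=0.05$, the worst-case FDR is $4/63\approx0.0635$. So analyses which have used the BKY procedure under PRDS do have a finite-sample guarantee, at this higher level.

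The procedure $\TS(3q/4)$ rejects everything that BH at level $q$ rejects as soon as $R_1\geq m/4$. It also always rejects everything that the standard procedure of \cite{BR09} rejects. Indeed, if BH at level $q/4$ rejects a proportion $y$ of the hypotheses, the latter procedure applies BH at level $(q/2)/\{1-\sqrt{(2y-1)_+}\}$. This is at most $(q/2)/(1-y)$, and $y\leq R_1/m$.

\subsection{Results for small families and for normal statistics}
The bound of Theorem \ref{thm-TS} is approached as $m\to\infty$. A violation of the nominal level requires neither many hypotheses nor an unusual distribution.

\begin{proposition}\label{prop-ex}
Consider the BKY procedure at level $q$.
\begin{enumerate}
\item For every $q<1/9$ there is a two-block model with $m=3$ in which $\FDR=10q/\{9(1+q)\}>q$.
\item Let $(X_1,\ldots,X_4)$ be normal with mean $(0,0,\mu,\mu)$, unit variances, and common correlation $\rho\in(0,1)$. Let $p_i=1-\Phi(X_i)$ and $M_0=\{1,2\}$. There is $q_0(\rho)>0$ such that for every $q<q_0(\rho)$, we have $\FDR>q$ for all sufficiently large $\mu$.
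\end{enumerate}
\end{proposition}

The dependency in item 2 is the one used in the simulations of \cite{BKY06} and \cite{GBS09}. The case $\rho=1/2$ arises when four treatments are compared with a common control, with equal sample sizes and a known common variance.

\section{The multiple-stage procedure under positive dependence}\label{sec-MS}
The procedure $\MS(q)$ updates its estimate of $m_0$ after every rejection. This makes it much more sensitive to positive dependence.

\begin{thm}\label{thm-MS}
For every $q\in(0,1)$, the supremum of the FDR of $\MS(q)$ over all PRDS models is $4q/(1+\sqrt q)^2$. It is approached by two-block models with $m_0/m\to2\sqrt q/(1+\sqrt q)$.
\end{thm}

For $q=0.05$ the supremum is about $0.134$, whereas the largest value found in the simulations of \cite{GBS09} was $0.061$. Inverting the formula, we see that $\MS(q')$ controls the FDR at level $q$ in all PRDS models if and only if $q'\leq q/(2-\sqrt q)^2$.

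\section{Technical remarks and key lemmas}\label{sec-lemmas}
The dependency control condition of \cite{BR08}, in the form used in \cite{RBWJ19} and \cite{B21}, states that in a PRDS model
\begin{align}\label{DC}
\EE{\frac{\ind(p_i\leq f(\bm p))}{f(\bm p)}}\leq1
\end{align}
for every $i\in M_0$ and every non-increasing $f:[0,1]^m\to[0,\infty)$. This suffices for Theorem \ref{thm-MS}. For Theorem \ref{thm-TS} we use the following extension, in which $z$ plays the role of an inverse threshold.

\begin{definition}
A monotone mixture of mass $C$ is a family of measures $\nu_{\bm p}$ on $[0,\infty)$, depending measurably on $\bm p\in[0,1]^m$ and with total mass at most $C$, such that for every $t>0$ the function
$$U(t,\bm p)=\int(1-tz)_+\,d\nu_{\bm p}(z)$$
is non-increasing in $\bm p$.
\end{definition}

\begin{lem}\label{lem-DC}
In a PRDS model, every monotone mixture of mass $C$ satisfies, for all $i\in M_0$ and $c>0$,
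$$\EE{\int z\,\ind(zp_i\leq c)\,d\nu_{\bm p}(z)}\leq cC.$$
\end{lem}

Taking $c=1$ and a unit mass at $1/f(\bm p)$ recovers (\ref{DC}). The additional freedom comes from the convexity of $(1-tz)_+$ in $z$. When the $p$-values decrease, some of the thresholds may decrease, provided that this is offset by an increase of the larger thresholds.

\begin{lem}\label{lem-mix}
Let $0<m_0<m$ and $\alpha\in(0,1)$. There is a monotone mixture of mass $4/3$ such that for every $\bm p\in[0,1]^m$, the FDP of $\TS(\alpha)$ satisfies
\begin{align}\label{pointwise}
\FDP\leq\frac1{m_1}\sum_{i\in M_0}\int z\,\ind\left(zp_i\leq\frac{\alpha m_1}{m_0}\right)d\nu_{\bm p}(z).
\end{align}
\end{lem}

This lemma is deterministic. Like the auxiliary thresholds in \cite{G26}, the mixture depends on the unknown $m_0$; the procedure does not use it. To see the difficulty, suppose that the non-null $p$-values are zero. If the first stage rejects at most a quarter of the true nulls, (\ref{pointwise}) holds with all the mass at the second-stage threshold. If it rejects more, (\ref{pointwise}) holds with all the mass at the first-stage threshold. But switching from the former to the latter lowers the threshold as the $p$-values decrease, which violates monotonicity. Our construction transfers mass gradually, at a rate which the growth of the second-stage threshold can offset.

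\section{Discussion}\label{sec-disc}
We determined the worst-case FDR under PRDS of the two-stage and the multiple-stage step-down procedures of \cite{BKY06}. Neither is valid at the usual levels. For small $q$, the inflation factors are close to $4/3$ and $4$, respectively.

The results have the following limits. First, Lemma \ref{lem-DC} uses PRDS as in Definition \ref{def-prds}. Some authors use a weaker version, with conditioning on $p_i\leq t$. Inequality (\ref{DC}), and hence Theorem \ref{thm-MS}, holds under that version as well, but we do not claim this for item 1 of Theorem \ref{thm-TS}. Second, item 2 of Proposition \ref{prop-ex} concerns small levels. It does not decide whether the BKY procedure is valid for equicorrelated normal statistics at $q=0.05$. Third, $\TS(3q/4)$ may reject fewer hypotheses than BH when $R_1<m/4$, so unlike the procedure of \cite{G26} it is not a uniform improvement of BH.

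Lemma \ref{lem-DC} provides new e-values for intersection hypotheses under PRDS. It would be interesting to find out whether they lead to more powerful procedures when combined with e-closure, as in \cite{G26} and \cite{R26}.

\appendix
\section{Proofs}
\subsection{Proof of Theorem \ref{thm-TS} and Corollary \ref{cor}}
\textbf{Proof of item 1.} If $m_0=0$, the FDR is zero. If $m_0=m$, it equals $\PP{R_1>0}$, which is the FDR of BH at level $\alpha$ and is at most $\alpha$ by \cite{BY01}. Otherwise, take expectations in (\ref{pointwise}) and apply Lemma \ref{lem-DC} with $c=\alpha m_1/m_0$:
$$\FDR\leq\frac{m_0}{m_1}\cdot\frac{\alpha m_1}{m_0}\cdot\frac43=\frac{4\alpha}3.$$
\textbf{Proof of item 2.} Fix $s\in(\alpha,2\alpha)$ and take the two-block model with $m=6n$ and $m_0=4n$. Given $F$, as $n\to\infty$,
$$\frac{N(\alpha/2)}m\to\frac13+\frac{\alpha}{3s}>\frac12\quad\text{in probability}.$$
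Thus $R_1\geq m/2$ with conditional probability tending to one. In that case either $R_1=m$ or $\alpha m/(m-R_1)\geq2\alpha>s$, so all the hypotheses are rejected and $\FDP=2/3$. Hence $\liminf_n\FDR\geq2s/3$. Now let $s\uparrow2\alpha$.

The corollary follows by substitution, since $q/(1+q)<1/2$.

\subsection{Proof of Proposition \ref{prop-ex}}
Put $\alpha=q/(1+q)$. Both models have two true nulls, with $p$-values $p_1,p_2$. Let $Y_1\leq Y_2$ be the ordered values of $p_1/\alpha$ and $p_2/\alpha$.

\medskip\noindent\textbf{Proof of item 1.} Take $m_1=1$ and $s=3\alpha$. On $F^c$ no true null is rejected. Given $F$, the variables $p_1/\alpha$ and $p_2/\alpha$ are i.i.d.\ uniform on $(0,3)$, and false rejections occur in three disjoint cases.
\begin{itemize}
\item $Y_1\leq2/3$, with probability $32/81$. Then $R_1\geq2$ and $\FDP=2/3$.
\item $2/3<Y_1\leq Y_2\leq3/2$, with probability $25/324$. Then $\FDP=2/3$.
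\item $2/3<Y_1\leq1$ and $Y_2>3/2$, with probability $1/9$. Then $\FDP=1/2$.
\end{itemize}
The conditional expectation of the FDP is $10/27$, so $\FDR=10\alpha/9$.

\medskip\noindent\textbf{Proof of item 2.} Let $\alpha<1/4$. As $\mu\to\infty$, the probability that $p_3,p_4\leq\alpha/4$ tends to one. On this event, at least one true null is rejected if and only if $Y_1\leq3/2$ or $Y_2\leq2$. Both are rejected if and only if $Y_2\leq2$, or $Y_1\leq3/4$ and $Y_2\leq4$. With $K(s,t)=\PP{p_1\leq\alpha s,\,p_2\leq\alpha t}$, these two conditions have probabilities
$$3\alpha+K(2,2)-2K(\tfrac32,2)\quad\text{and}\quad K(2,2)+2K(\tfrac34,4)-2K(\tfrac34,2).$$
The FDP is $1/3$ with one false rejection and $1/2$ with two. Therefore
\begin{align}\label{four}
\lim_{\mu\to\infty}\FDR=\alpha+\tfrac12K(2,2)-\tfrac23K(\tfrac32,2)+\tfrac13K(\tfrac34,4)-\tfrac13K(\tfrac34,2).
\end{align}
Let $\gamma=1/(1+\rho)\in(1/2,1)$. We use the standard form of the bivariate normal tail (cf.\ \cite{LT96}): for fixed $s,t>0$, as $\alpha\to0$,
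\begin{align}\label{tail}
K(s,t)\sim C_\rho\,(st\alpha^2)^\gamma\{\log(1/\alpha)\}^{\gamma-1},\qquad C_\rho>0.
\end{align}
To verify it, let $x_1,x_2$ be the upper $\alpha s$ and $\alpha t$ normal quantiles. Then $x_j\sim\sqrt{2\log(1/\alpha)}$ and $x_1-x_2\to0$. Shifting the integral to $(x_1,x_2)$, rescaling, and using dominated convergence shows that $K(s,t)$ is asymptotic to $(1+\rho)^2/(x_1x_2)$ times the density at $(x_1,x_2)$. This density is proportional to
$$\exp\left\{-\frac{\gamma(x_1^2+x_2^2)}2-\frac{\rho(x_1-x_2)^2}{2(1-\rho^2)}\right\},$$
and $e^{-(x_1^2+x_2^2)/2}\sim2\pi x_1x_2st\alpha^2$ by Mills' ratio. This gives (\ref{tail}).

By (\ref{tail}), the right-hand side of (\ref{four}) equals
$$\alpha+\frac{4^\gamma}3\left\{\frac32-\Big(\frac34\Big)^\gamma-\Big(\frac38\Big)^\gamma+o(1)\right\}K(1,1).$$
The constant in braces is positive, because $\sqrt{3/4}+\sqrt{3/8}<1.48$. Since $K(1,1)/\alpha^2\to\infty$ and $q=\alpha+O(\alpha^2)$, the limit in (\ref{four}) exceeds $q$ for all small $q$.

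\subsection{Proof of Theorem \ref{thm-MS}}
Write $a=m_0/m$, $b=m_1/m$, and $\bar q=1-q$. The number $R$ is non-increasing in $\bm p$, and the rejected $p$-values are those not exceeding $c_R$. By (\ref{DC}), for any fixed $k$ the threshold $f=c_{\min(R,k)}$ satisfies
\begin{align}\label{MS-DC}
\EE{Z}\leq1,\qquad\text{where }Z=\frac{V(f)}{m_0f}.
\end{align}

\noindent\textbf{The upper bound.} We may assume $a>0$. If $b=0$, then $\FDR\leq mc_1\leq q$. If $b\geq\bar q$, take $k=m$. Since $c_j/j\leq1/m$, we get $\FDP\leq aZ$, so $\FDR\leq a\leq q$. In both cases the bound holds.

Let $0<b<\bar q$. Put $\sigma=\sqrt{b/\bar q}\in(b,1)$, $k=\lceil m\sigma\rceil$, and
$$d=1-\sqrt{\bar qb}=1-\bar q\sigma=1-b/\sigma.$$
Then $d\leq a$, $k/(k-m_1)\leq1/d$, and $c_j/j\leq q/(md)$ for $1\leq j\leq k$. If $1\leq R\leq k$, then
$$\FDP=Z\,\frac{m_0c_R}R\leq\frac{qa}{d}Z\leq\frac{qa^2}{d^2}Z.$$
If $R>k$, let $S\leq m_1$ be the number of true discoveries. Then $V(f)\geq k-S$ and $\FDP\leq m_0/(m_0+S)$. The concave function $S\mapsto(k-S)(m_0+S)$ is at least $(k-m_1)m$ at both ends of $[0,m_1]$. Hence
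$$\FDP\leq\frac{m_0V(f)}{(k-m_1)m}=Z\,\frac{m_0^2}m\cdot\frac k{k-m_1}\cdot\frac{c_k}k\leq\frac{qa^2}{d^2}Z.$$
By (\ref{MS-DC}), $\FDR\leq qa^2/d^2$. The bound follows from the identity
$$\frac{2d}{1+\sqrt q}-a=\big(\sqrt b-\sqrt{b_*}\big)^2,\qquad b_*=\frac{1-\sqrt q}{1+\sqrt q}.$$

\noindent\textbf{Sharpness.} Let $a_*=1-b_*=2\sqrt q/(1+\sqrt q)$. Fix $s\in(0,a_*)$ and take two-block models with $m\to\infty$ and $b\to b_*$. We have $c_j=g(j/(m+1))$, where $g(v)=qv/(1-\bar qv)$, and
$$b_*+g(v)-v=\frac{\bar q}{1-\bar qv}\left(v-\frac1{1+\sqrt q}\right)^2\geq0,\qquad v\in[0,1].$$
Condition on $F$. The inequality $N(c_j)\geq j$ is automatic if $j\leq m_1$ or $c_j\geq s$. Uniformly over the remaining $j$, the Glivenko--Cantelli theorem gives
$$\frac{N(c_j)}m=b_*+\frac{a_*}s\,g(j/m)+o_P(1)\geq\frac jm+\Big(\frac{a_*}s-1\Big)g(b_*)+o_P(1).$$
So all the hypotheses are rejected with conditional probability tending to one, and $\liminf\FDR\geq sa_*$. Letting $s\uparrow a_*$ gives $a_*^2=4q/(1+\sqrt q)^2$.

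\subsection{Proof of Lemma \ref{lem-DC}}
We adapt the telescoping argument of \cite{BY01} and \cite{BR08}. By rescaling $z$ we may take $c=1$. Let $\psi(t,\bm p)=\int z\,\ind(zt\leq1)\,d\nu_{\bm p}(z)$. This function is non-increasing in $t$, and for $0<s<t$,
\begin{align}\label{chord}
(t-s)\,\psi(t,\bm p)\leq U(s,\bm p)-U(t,\bm p).
\end{align}
Let $F_i$ be the distribution function of $p_i$. Given $\bm p$, draw $\xi$ uniformly from $[F_i(p_i-),F_i(p_i)]$. Then $\xi$ is uniform on $(0,1)$ and $\xi\leq p_i$. Also, $p_i$ is almost surely a non-decreasing function of $\xi$, and $\xi$ is independent of $\bm p$ given $p_i$.

Fix $\lambda>1$, put $t_j=\lambda^{-j}$, and let $\mathbb E_j$ denote expectation given $\xi\in(t_{j+1},t_j]$, $j\geq0$. By PRDS, $\mathbb E_jU(t,\bm p)\leq\mathbb E_{j+1}U(t,\bm p)$ for every $t>0$. Since $t_j-t_{j+1}=\lambda(t_{j+1}-t_{j+2})$, inequality (\ref{chord}) gives
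\begin{align*}
\EE{\psi(p_i,\bm p)}&\leq\sum_{j\geq0}(t_j-t_{j+1})\,\mathbb E_j\psi(t_{j+1},\bm p)\\
&\leq\lambda\sum_{j\geq0}\{\mathbb E_jU(t_{j+2},\bm p)-\mathbb E_jU(t_{j+1},\bm p)\}\\
&\leq\lambda\sum_{j\geq0}\{\mathbb E_{j+1}U(t_{j+2},\bm p)-\mathbb E_jU(t_{j+1},\bm p)\}\leq\lambda C,
\end{align*}
because the last sum telescopes and $0\leq U\leq C$. Let $\lambda\downarrow1$.

\subsection{Proof of Lemma \ref{lem-mix}}
\textbf{Notation.} Let $a=m_0/m$, $b=m_1/m$, and $\beta=b/a$. If $R_1=0$, we set $\nu_{\bm p}=0$, and (\ref{pointwise}) is trivial. Assume $R_1\geq1$. We associate with $z$ the threshold $\alpha\beta/z$, and define
$$e(z)=\frac{z\{N(\alpha\beta/z)-m_1\}}{m_1},\qquad e(0)=0.$$
Put
$$r=\frac{R_1}m,\quad x=\frac{r-b}a,\quad\varphi=1-\frac{m_1}{R_2},\quad z_1=\frac\beta r,\quad z_2=\frac{\beta(m-R_1)}{R_2}.$$
If the non-null $p$-values are zero, $x$ is the proportion of true nulls rejected at the first stage, and $\varphi$ is the FDP. The points $z_1\geq z_2$ correspond to the thresholds of the two stages, at which $N$ equals $R_1$ and $R_2$, respectively. Writing $e_1=e(z_1)$ and $e_2=e(z_2)$, we therefore have
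\begin{align}\label{ids}
e_1=\frac xr,\qquad z_1=1+\beta-e_1,\qquad e_2=(1-x)\varphi,\qquad z_2=1-x-e_2.
\end{align}
Since $x\leq 1$ and $\varphi\leq a$,
\begin{align}\label{range}
e_2\leq a(1-x)=1-r,\qquad z_2\geq b(1-x).
\end{align}

\noindent\textbf{The mixture.} Define the constants
$$\Lambda=\beta+\frac12=\frac{1+b}{2a},\qquad\kappa=\frac1{1+3b},\qquad\theta_0=\min\Big\{\frac{9b}{10},\frac12\Big\}.$$
On the interval $[-\beta,1/2]$, which has length $\Lambda$, define
$$\ell(\theta)=\begin{cases}\infty,&\theta\leq\theta_0,\\ \min\left\{\kappa,\ \dfrac12+\dfrac{1/2-\theta}{2\Lambda}\right\},&\theta>\theta_0.\end{cases}$$
For $\theta\leq z_2$, let $\zeta_\theta=z_2$. For $\theta>z_2$, let $\zeta_\theta$ be the smallest $z\in[z_2,\min(\theta,z_1)]$ with $e(z)\geq\ell(\theta)$, and let $\zeta_\theta=z_1$ if there is no such $z$. For finite $\ell>0$, the set $\{z:e(z)\geq\ell\}$ is the union of the closed intervals $[\ell m_1/(j-m_1),\,\alpha\beta/p_{(j)}]$, $j>m_1$. So $\zeta_\theta$ is well defined, and measurable in $(\theta,\bm p)$. Let
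$$\nu_{\bm p}=\frac13\,\delta_{z_1}+\frac1\Lambda\int_{-\beta}^{1/2}\delta_{\zeta_\theta}\,d\theta,$$
where $\delta_z$ is the unit mass at $z$. This measure has mass $4/3$ and is supported on $[z_2,z_1]$.

Let $\mathcal E=\{\theta\in(z_2,1/2]:\ell(\theta)>e_2\}$, and let $\Delta$ be the length of $\mathcal E$. By construction,
\begin{align}\label{values}
\zeta_\theta=z_2\ \text{ for }\theta\notin\mathcal E,\qquad e(\zeta_\theta)\geq\min\{e_1,\ell(\theta)\}\ \text{ for }\theta\in\mathcal E.
\end{align}
We need two auxiliary lemmas, which are proved after the main argument.

\begin{lem}\label{aux-1}
We have $\Delta\leq x_+$. If $\Delta>0$, then $\Lambda-\Delta\geq z_1-z_2$.
\end{lem}
\begin{lem}\label{aux-2}
If $x>0$, then $\int e\,d\nu_{\bm p}\geq\varphi$.
\end{lem}

\noindent\textbf{Monotonicity.} Let $\bm p\leq\bm p'$, and mark the quantities computed from $\bm p'$ by primes. We may assume $R_1'\geq1$. Then $z_1\leq z_1'$, $z_2\leq z_2'$, and $e\geq e'$ pointwise. Fix $t>0$ and put $f(z)=(1-tz)_+$. Since $f(z_1)\geq f(z_1')$, it is enough to show that
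\begin{align}\label{mono}
\int_{-\beta}^{1/2}\{f(\zeta_\theta)-f(\zeta_\theta')\}\,d\theta\geq0.
\end{align}
We split the range of $\theta$ into three parts.
\begin{itemize}
\item[(i)] If $\theta\notin\mathcal E$, then $\zeta_\theta=z_2\leq z_2'\leq\zeta_\theta'$.
\item[(ii)] If $\theta\in\mathcal E$ and $\theta>z_2'$, then $\zeta_\theta\leq\zeta'_\theta$. This is clear if $\zeta_\theta'\geq z_1$. Otherwise $\zeta_\theta'<z_1'$, so $\zeta_\theta'\in[z_2,\min(\theta,z_1)]$ and $e(\zeta_\theta')\geq e'(\zeta_\theta')\geq\ell(\theta)$.
\item[(iii)] If $\theta\in\mathcal E$ and $\theta\leq z_2'$, then $\zeta_\theta\leq z_1$ and $\zeta_\theta'=z_2'$. This part has length at most $z_2'-z_2$.
\end{itemize}
Only part (iii) can make a negative contribution, and only if $\Delta>0$ and $z_2<z_2'<z_1$. In that case part (i) has length at least $z_1-z_2$, by Lemma \ref{aux-1}. The integral in (\ref{mono}) is then at least
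$$(z_1-z_2')\{f(z_2)-f(z_2')\}-(z_2'-z_2)\{f(z_2')-f(z_1)\},$$
which is non-negative because $f$ is convex.

\medskip\noindent\textbf{The bound on the FDP.} The right-hand side of (\ref{pointwise}) is $\int\tilde e\,d\nu_{\bm p}$, where $\tilde e(z)=zV(\alpha\beta/z)/m_1\geq0$. If $x\leq0$, then $\Delta=0$ by Lemma \ref{aux-1}. So $\nu_{\bm p}$ has mass at least one at $z_2$, and $\tilde e(z_2)=(1-x)\FDP\geq\FDP$.

If $x>0$, then $R_2>m_1$. Let $S\leq m_1$ be the number of true discoveries. For $z\geq z_2$ and $\tau=\alpha\beta/z$ we have $N(\tau)\leq R_2$, and hence
$$V(\tau)\geq N(\tau)-S\geq\{N(\tau)-m_1\}\frac{R_2-S}{R_2-m_1}=\{N(\tau)-m_1\}\frac{\FDP}\varphi.$$
Thus $\tilde e\geq e\cdot\FDP/\varphi$ on the support of $\nu_{\bm p}$, and (\ref{pointwise}) follows from Lemma \ref{aux-2}. This proves Lemma \ref{lem-mix}.

\begin{proof}[Proof of Lemma \ref{aux-1}]
Let $\eta=e_2-1/2$, so that $z_2=1/2-x-\eta$. By the definition of $\ell$,
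$$\mathcal E\subseteq(z_2,\bar\theta\,],\qquad\bar\theta=\max\{\theta_0,\ 1/2-2\Lambda\eta_+\}.$$
We have $\theta_0-z_2\leq bx$ by (\ref{range}), and $1/2-2\Lambda\eta_+-z_2\leq x$ because $2\Lambda\geq1$. This proves the first claim.

Now let $\Delta>0$, so that $x>0$ and $z_2<\bar\theta$. By (\ref{ids}), the second claim follows if
\begin{align}\label{shed}
e_1+2z_2\geq\bar\theta+1/2.
\end{align}

\emph{Case 1: $\bar\theta=\theta_0$.} By (\ref{range}), $x>1/10$, and $e_1+2z_2\geq x/(b+ax)+2b(1-x)$. The last expression is concave in $x$. At $x=1$ it equals $1\geq\theta_0+1/2$. At $x=1/10$ it equals
$$\frac1{1+9b}+\frac{1+9b}{10}-\frac1{10}+\frac{9b}{10}\geq\frac2{\sqrt{10}}-\frac1{10}+\theta_0>\theta_0+\frac12.$$

\emph{Case 2: $\eta\leq0$, so that $\bar\theta=1/2$.} If $r\leq1/2$, then $e_1\geq2x$ and $z_2\geq1/2-x$. If $r>1/2$, then $1-e_1=b(1-x)/r\leq2z_2$. Either way (\ref{shed}) holds.

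\emph{Case 3: $\eta>0$ and $\bar\theta=1/2-2\Lambda\eta$.} Here $z_2<\bar\theta$ means $x>2\beta\eta$, and (\ref{shed}) reads $e_1-2x\geq(1-2\beta)\eta$. By (\ref{range}), $\eta\leq1/2-r$, so $e_1-2x=e_1(1-2r)\geq2e_1\eta$. This suffices if $e_1\geq1/2-\beta$. Otherwise $z_1>1/2+2\beta$, and $e_1-2x=(x/\beta)(z_1-2\beta)\geq\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{aux-2}]
Write $W=\int e\,d\nu_{\bm p}$ and $h=\kappa-1/2=(1-3b)\kappa/2$. We use the identities
\begin{align}\label{kappa}
e_1-\kappa=\frac{b\kappa(4x-1)}r,\qquad\kappa-\frac{3a}4=\frac{h^2}\kappa,\qquad\frac b\Lambda=\frac{2ab}{1+b}.
\end{align}

\noindent\textbf{Step 1: the case $0<x\leq1/4$.} If $e_1\geq e_2$, then (\ref{values}) gives $W\geq4e_2/3\geq\varphi$. Suppose that $d=e_2-e_1>0$. By (\ref{values}), $W\geq e_1/3+e_2-d\Delta/\Lambda$. Since $\varphi=e_2/(1-x)$, this gives
$$\frac{r(1-x)}x(W-\varphi)\geq\frac{1-4x}3-rd\left\{1+\frac{(1-x)\Delta}{\Lambda x}\right\}.$$
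So it suffices to prove
\begin{align}\label{low}
rd\left(1+\frac\Delta{\Lambda x}\right)\leq\frac{1-4x}3.
\end{align}

If $e_2\geq\kappa$, then $\mathcal E=(z_2,\theta_0]$, so $\Delta\leq b(x-1/10)_+\leq3bx/5$. As $b/\Lambda\leq1/2$, the factor in parentheses is less than $4/3$. Also $rd\leq r(1-r)-x\leq(1-4x)/4$, and (\ref{low}) follows.

If $e_2<\kappa$, then $rd\leq b\kappa(1-4x)$ by (\ref{kappa}), so (\ref{low}) follows from $b\Delta/(\Lambda x)\leq1/3$. For $b\leq1/3$ this holds because $\Delta\leq x$, and $b/\Lambda\leq1/3$ is equivalent to $(1-2b)(1-3b)\geq0$. For $b>1/3$ we have $1/4<\kappa<1/2$, and
$$\Delta\leq(1/2-z_2)_+\leq\{x-(1/2-\kappa)\}_+\leq(4\kappa-1)x=3a\kappa x.$$
Since $a^2b\leq4/27$, we obtain
$$\frac{b\Delta}{\Lambda x}\leq\frac{6a^2b}{(1+b)(1+3b)}\leq\frac{8/9}{8/3}=\frac13.$$

\noindent\textbf{Step 2: for $x>1/4$, reduction to $e_2=1-r$.} By (\ref{range}) and (\ref{kappa}),
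$$e_2\leq1-r<3a/4\leq\kappa<e_1.$$
Let $\tilde\ell=\min(e_1,\ell)$, which equals $e_1$ for $\theta\leq\theta_0$ and $\ell$ elsewhere. By (\ref{values}),
\begin{align}\label{W}
W-\varphi\geq\frac{e_1}3-x\varphi+\frac1\Lambda\int_{\min(z_2,1/2)}^{1/2}(\tilde\ell(\theta)-e_2)_+\,d\theta.
\end{align}
This is non-negative if $3r\varphi\leq1$. So we assume from now on that $3r\varphi>1$, which implies $b<2/3$.

If $x=1$, then $e_2=1-r$ and $\varphi=a$ already. Let $x<1$, and put $u=x/(1-x)>1/3$, so that $e_1=u/(u+b)$. For fixed $x$, the right-hand side of (\ref{W}) is $G(e_2)$, where
$$G(v)=\frac{e_1}3-uv+\frac1\Lambda\int_{\min(1-x-v,\,1/2)}^{1/2}(\tilde\ell(\theta)-v)_+\,d\theta.$$
The point $e_2$ lies in the interval $1/\{3(u+b)\}\leq v\leq1-r$. We show that the Lipschitz function $G$ is non-increasing on this interval.

Put $z=1-x-v$ and $\eta=v-1/2$. If $z>1/2$, then $G'(v)=-u$. For almost every $v$ with $z<1/2$,
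$$G'(v)=-u+\Gamma/\Lambda,\qquad\Gamma=(\tilde\ell(z)-v)_+-\Delta_v,$$
where $\Delta_v$ is the length of $\{\theta\in(z,1/2]:\tilde\ell(\theta)>v\}$. Since $v<\kappa$, we have $\Delta_v\geq(1/2-z-2\Lambda\eta_+)_+$. We check that $\Gamma\leq\Lambda u$ in three cases. In the last two we use $e_1\leq a^2+bu$, which is equivalent to $(u+b)+1/(u+b)\geq2$.
\begin{itemize}
\item Let $z>\theta_0$. Then $(\tilde\ell(z)-v)_+\leq\Delta_v/(2\Lambda)+(-\eta)_+$, so $\Gamma\leq(1/2-v)_+$. This is at most $\Lambda u$, because
$$v+\Lambda u\geq\frac1{3(u+b)}+\frac{u+b}3\geq\frac23.$$
\item Let $z<\theta_0$ and $\eta\leq0$. We have $x-u/2=3/2-(1-x)-1/\{2(1-x)\}\leq3/2-\sqrt2$. Hence
$$\Gamma\leq e_1+x+2z-\frac32\leq\Big(b+\frac12\Big)u+a^2+\frac{9b}5-\sqrt2\leq\Lambda u,$$
since $a^2+9b/5\leq59/45<\sqrt2$ for $b\leq2/3$.
\item Let $z<\theta_0$ and $\eta>0$. From $v<3a/4$ we get $b<1/3$ and $\eta<1/4$, so $2\beta\eta\leq3b/4$. Hence
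$$\Gamma\leq e_1-1+z+2\beta\eta\leq bu+b\Big(b-\frac7{20}\Big)\leq\Lambda u.$$
\end{itemize}
It remains to show that the right-hand side of (\ref{W}) is non-negative when $e_2=1-r$, $\varphi=a$, and $z_2=by$, where $y=1-x\in[0,3/4)$.

\medskip\noindent\textbf{Step 3: an explicit lower bound.} We have $by\leq\theta_0$, since $b<2/3$. Put
$$w=\frac{2b}{1+b},\qquad A=\frac13+\frac{\theta_0-by}\Lambda,\qquad B=\frac{\beta+by}\Lambda=w(2-r)\leq1.$$
Note that $(1/2-\theta_0)/\Lambda=4/3-A-B$, and
$$\frac1\Lambda\int_{\theta_0}^{1/2}(\kappa-\ell(\theta))\,d\theta\leq\frac1\Lambda\int_0^\infty\Big(h-\frac t{2\Lambda}\Big)_+dt=(h_+)^2.$$
Dropping the positive part in (\ref{W}), we find that its right-hand side is at least
$$T=Ae_1+B(1-r)+\Big(\frac43-A-B\Big)\kappa-(h_+)^2-a.$$
By (\ref{kappa}) and $1-r=3a/4-a(x-1/4)$,
\begin{align}\label{T}
T=-\frac{w\kappa(x-1/4)}r\,J+\Big(\frac43-B\Big)\frac{h^2}\kappa-(h_+)^2,
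\end{align}
where
\begin{align*}
J&=a(1+3b)\,r(2-r)-2(1+b)A\\
&=a(1+3b)(1-a^2y^2)+4aby-\tfrac23(1+b)-4a\theta_0.
\end{align*}

\noindent\textbf{Step 4: $T\geq0$ for $1/3\leq b<2/3$.} Here $h_+=0$, so it suffices to show that $J\leq0$. Since $a^2(1+3b)=a^2(4-3a)\leq8/9$ for $a\leq2/3$,
$$\frac{\partial J}{\partial y}=2a\{2b-a^2(1+3b)y\}\geq0\quad\text{for }0\leq y\leq3/4.$$
So we may set $y=3/4$. The function $\frac9{16}a^3(4-3a)$ is convex on $[0,2/3]$, and its tangent at $a=2/3$ is $a-1/3$. Therefore
$$J\leq6ab-\frac{1+2b}3-4a\theta_0=\begin{cases}-(36b^2-26b+5)/15,&\theta_0=9b/10,\\-(18b^2-22b+7)/3,&\theta_0=1/2.\end{cases}$$
Both quadratics have negative discriminants, so $J<0$.

\medskip\noindent\textbf{Step 5: $T\geq0$ for $0<b<1/3$.} Dividing (\ref{T}) by $wh^2/\kappa$, we see that $T\geq0$ is equivalent to
\begin{align}\label{final}
\frac{4x-1}r\cdot\frac J{(1-3b)^2}+2-r\leq H(b):=\frac1{6b}+\frac23+\frac1{1+3b}.
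\end{align}
Here $\theta_0=9b/10$, and maximizing $J$ over all real $y$ gives
$$J\leq\frac13-\frac{34}{15}b+\left\{\frac35+\frac4{(1-b)(1+3b)}\right\}b^2.$$
Both $H$ and the expression in braces are decreasing on $(0,1/3]$. On each interval in the table below, let $\omega$ be the value of the expression in braces at the left endpoint, and let
$$Q(b)=\frac13-\frac{34}{15}b+\omega b^2-j(1-3b)^2,$$
with $j$ as listed.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccc}
\hline
Range of $b$&$\omega$&$j$&$Q$ at the endpoints&$L$&$\min H$\\
\hline
$[0,1/6]$&$23/5$&$1/3$&$0,\ \ 0$&$2.18$&$7/3$\\
$[1/6,1/5]$&$19/5$&$1/4$&$-1/720,\ \ -1/125$&$2$&$17/8$\\
$[1/5,1/4]$&$149/40$&$3/16$&$-1/1000,\ \ -47/3840$&$1.89$&$40/21$\\
$[1/4,1/3]$&$383/105$&$0$&$-3/560,\ \ -16/945$&$25/16$&$5/3$\\
\hline
\end{tabular}
\end{center}
In each row $Q$ is convex, since $\omega>9j$, and it is non-positive at the endpoints. Thus $J\leq j(1-3b)^2$. As $x\leq r$, the left-hand side of (\ref{final}) is at most
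$$2+4j-j/r-r.$$
In the first three rows this is at most $2+4j-2\sqrt j\leq L$. In the last row it equals $2-r\leq L$, because $r>(1+3b)/4\geq7/16$. In every row $L<\min H$. This proves (\ref{final}), and with it the lemma.
\end{proof}

\end{document}
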